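\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\te}{\theta}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\h}{\mathfrak h}
\newcommand{\aA}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\VV}{\mathcal V}
\newcommand{\XX}{\mathcal X}
\newcommand{\PP}{\mathfrak P}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem*{mta}{Theorem A}
\newtheorem*{mtb}{Theorem B}
\newtheorem*{mtc}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
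\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Short proofs of controllability and mixing for 3D~primitive equations with a degenerate temperature force}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boulvard, Gao, and Nersesyan considered the 3D primitive equations with a force acting on ten Fourier modes of the temperature. They proved that the system is approximately controllable in $L^2$, that its linearization along a randomly forced trajectory is almost surely approximately controllable, and that the random dynamics is exponentially mixing.

We give short proofs of these three theorems, using six modes and obtaining nonlinear controllability in $H^1$. The perturbative analysis reduces to one weighted $L^2$ inequality, and saturation to two identities. Mixing follows from an integration by parts in the noise, without analyticity or an external mixing criterion.
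\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The \emph{primitive equations} govern large-scale flows of the ocean and the atmosphere in the hydrostatic regime. Their mathematical theory goes back to Lions, Temam, and Wang~\cite{LTW92}. On the torus $\T^3=\R^3/2\pi\Z^3$, with coordinates $(x,z)=(x_1,x_2,z)$, they read
\begin{gather}
\p_tv+L_1v+v\cdot\nabla v+w\,\p_zv+fv^\bot+\nabla P=h_1,\label{0.1}\\
\p_zP+\te=0,\qquad \diver v+\p_zw=0,\label{0.2}\\
\p_t\te+L_2\te+v\cdot\nabla\te+w\,\p_z\te=h_2+\eta.\label{0.3}
\end{gather}
Here $v=(v_1,v_2)$ and $w$ are the horizontal and vertical velocities, $\te$ is the temperature, $P$ is the pressure, $f\in\R$, and $v^\bot=(-v_2,v_1)$. The operators $\nabla$, $\diver$, $\Delta$ act in $x$ only, and $L_i=-\nu_i\Delta-\mu_i\p_{zz}$ with $\nu_i,\mu_i>0$. The functions $v,P,h_1$ are even in $z$, and $w,\te,h_2,\eta$ are odd. The source $h=(h_1,h_2)$ is fixed and smooth, while $\eta$ is a control or a noise.

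Relations \eqref{0.2} allow one to eliminate $w$ and $P$, so the state is $u=(v,\te)$. It lives in spaces $H$ and $V$ of $L^2$ and $H^1$ type, defined in Section~\ref{S:1}. Strong solutions are global by the theorem of Cao and Titi~\cite{CT07}; the periodic case and higher regularity are due to Petcu~\cite{Pet06}. This well-posedness theory and standard linear parabolic theory are the only results on the equations that we use.

Our aim is to give simpler proofs of the three main theorems of Boulvard, Gao, and Nersesyan~\cite{BGN23}. In the statements below, $\HH$ is any finite-dimensional space of smooth functions, odd in $z$, that contains
\begin{equation}\label{0.4}
\sin z,\quad \sin2z,\quad \cos x_i\sin z,\quad \sin x_i\sin z,\qquad i=1,2.
\end{equation}
The ten-dimensional space of~\cite{BGN23} is an example.

\begin{mta}
For any $T,\e>0$ and $u_0,u_1\in V$, there is $\eta\in L^\infty([0,T],\HH)$ such that the strong solution of \eqref{0.1}--\eqref{0.3} issued from $u_0$ satisfies
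$$
\|u(T)-u_1\|_{H^1}<\e .
$$
In particular, every target in $H$ can be approached in $L^2$.
\end{mta}

The last sentence is Theorem~A of~\cite{BGN23}, where the $H^1$ conclusion required additional controls in the velocity equation.

Control by finitely many Fourier modes was initiated by Agrachev and Sarychev~\cite{AS05,AS06} and extended to the 3D Navier--Stokes system by Shirikyan~\cite{Shi06}. Like~\cite{BGN23}, we apply large controls for short times, in the spirit of Jurdjevic and Kupka~\cite{JK85} and Glatt-Holtz, Herzog, and Mattingly~\cite{GHM18}. The three scaling limits and the commutator that we use come from~\cite{BGN23}. There the limits are established in $H^1$ by a nine-step adaptation of the Cao--Titi estimates. Nersesyan and Rissel~\cite{NR24} gave a simplified version of that argument for the 2D Boussinesq system.

We avoid these estimates by working in $L^2$. The obstacle noted in~\cite{BGN23} is the lack of a Lipschitz bound for the flow in that norm. However, continuity is needed only at smooth points, where it follows from the classical relative energy method. With a suitable weight, the same inequality gives all three limits (Lemma~\ref{L:6.1}), and the $H^1$ norm is recovered at the end by letting the system evolve freely. The saturation argument is also shorter. A sign condition in a three-term recurrence generates the temperature modes, and a computation modulo gradients generates the velocities.

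Next, let $\phi_1,\dots,\phi_d$ be a basis of $\HH$, and let $\eta=\sum_i\eta^i\phi_i$ be the \emph{Haar noise}
\begin{equation}\label{0.5}
\eta^i(t)=\sum_{l\ge0}\omega^i_l\,\h_0(t-l)+\sum_{j\ge1}j^{-q}\sum_{l\ge0}\omega^i_{jl}\,\h_{jl}(t),\qquad q>1.
\end{equation}
Here $\h_0$ is the indicator of $[0,1)$, and $\h_{jl}$ equals $1$ on the first half of $[l2^{-j},(l+1)2^{-j})$, $-1$ on the second half, and $0$ elsewhere. The coefficients $\omega^i_l,\omega^i_{jl}$ are i.i.d.\ with a Lipschitz density $\rho$. As in~\cite{BGN23}, the paths are understood to be locally bounded, the series converging in $L^2_{\rm loc}$. This is automatic when $\supp\rho$ is bounded.

\begin{mtb}
Let $T>0$. For almost every path of the Haar noise and every $u_0\in V$, the linearization of \eqref{0.1}--\eqref{0.3} along the resulting trajectory is approximately controllable at time $T$ by $\HH$-valued controls, in every Sobolev norm.
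\end{mtb}

The proof keeps the observability method of Kuksin, Nersesyan, and Shirikyan~\cite{KNS20} used in~\cite{BGN23}. We organize it by Lie brackets, as F\"oldes, Glatt-Holtz, Richards, and Thomann~\cite{FGRT15} did for the Boussinesq system. Only a weak form of observability is needed, and we verify it directly.

Finally, let $\PP_n$ and $\PP_n^*$ be the Markov operators of the chain $u(n)$, $n\ge0$, driven by the Haar noise.

\begin{mtc}
Suppose that $h=0$, $\supp\rho$ is bounded, and $\rho(0)>0$. Then the chain has exactly one stationary measure $\mu$ on $V$. Moreover, there is $c>0$ such that, for any $r>0$ and any probability measure $\lambda$ carried by the ball of radius $r$ in $V$,
$$
\|\PP_n^*\lambda-\mu\|_L^*\le C_re^{-cn},\qquad n\ge0.
$$
\end{mtc}

In~\cite{BGN23}, this follows from the coupling theorem of~\cite{KNS20} and the analyticity of the flow proved by Boulvard~\cite{Bou22}. We use neither. Instead, we prove an inequality of Doeblin--Fortet type~\cite{DF37} by the approximate integration by parts of Hairer and Mattingly~\cite{HM06}, and combine it with irreducibility as in~\cite{HM08}. The idea that compactness makes a merely dense range sufficient is present in~\cite{KNS20}. For Gaussian noise it is developed, through couplings, by Liu, Lu, and Shi~\cite{LLS26}. Other recent mixing results for the primitive equations are due to Gao and Kuksin~\cite{GK26}, for bounded noises that are mixing in time, and to Lin, Liu, and Lu~\cite{LLL26}, for the velocity equation with degenerate Brownian forcing. The latter paper also passes from an $L^2$ comparison to $H^1$ by smoothing.

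The paper~\cite{BGN23} also states variants of Theorems A--C for abstract classes of control spaces and noises, with other definitions of saturation and observability. We do not reprove those variants.

Section~\ref{S:1} sets up the equations and states the perturbative result. Sections~\ref{S:2}, \ref{S:3}, and~\ref{S:4} prove Theorems A, B, and C for saturating spaces. Section~\ref{S:5} shows that the modes \eqref{0.4} are saturating, and Section~\ref{S:6} proves the perturbative result.

\subsubsection*{Notation}
We write $\|\cdot\|$ and $\lag\cdot,\cdot\rag$ for the $L^2$ norm and scalar product, $\|\cdot\|_k$ for the $H^k$ norm, and $J_T=[0,T]$. For a temperature $\xi$, we set $\hat\xi=(0,\xi)$. The dual-Lipschitz distance $\|\mu-\mu'\|_L^*$ is the supremum of $|\int\psi\dd\mu-\int\psi\dd\mu'|$ over functions $\psi:V\to\R$ with $\sup|\psi|+\Lip\psi\le1$. The positive constants $C$ and $c$ may vary from line to line.

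\section{Preliminaries}\label{S:1}

Let $\VV_1$ be the space of smooth fields $v:\T^3\to\R^2$ that are even in $z$, have zero mean, and satisfy $\int_\T\diver v\dd z=0$. Let $\VV_2$ be the space of smooth functions that are odd in $z$. We denote by $H^k$ the closure of $\VV=\VV_1\times\VV_2$ in the Sobolev space of order $k$, and put $H=H^0=H_1\times H_2$ and $V=H^1$. Let $\Pi$ be the orthogonal projection of $L^2$ onto $H_1$; it annihilates gradients of functions of $x$. Define
\begin{gather*}
w(v)=-\int_0^z\diver v\dd z',\qquad B(v,g)=v\cdot\nabla g+w(v)\,\p_zg,\\
b(v,v')=\Pi\bigl(B(v,v')+B(v',v)\bigr),\qquad G\te=-\Pi\int_0^z\nabla\te\dd z'.
\end{gather*}
We fix $h\in\VV$ and a finite-dimensional space $\HH\subset\VV_2$. With $Lu=(L_1v,L_2\te)$, the system becomes
\begin{equation}\label{1.1}
\dot u=F(u)+\hat\eta,\qquad F(u)=h-Lu-\bigl(\tfrac12b(v,v)+f\Pi v^\bot+G\te,\ B(v,\te)\bigr).
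\end{equation}
Since $(v,w(v))$ is divergence free, $\lag B(v,g),g\rag=0$. We also have
\begin{gather}
\|B(v,g)\|\le C\|v\|_1\|g\|_{C^1},\qquad |\lag G\te,v\rag|\le C\|\te\|\,\|v\|_1,\label{1.2}\\
\|B(v,g)\|^2\le C\|v\|_1\|v\|_2\|g\|_1\|g\|_2.\label{1.3}
\end{gather}
The bounds \eqref{1.2} are immediate. The standard estimate \eqref{1.3} follows by placing $v$ in $L^6$, $\nabla g$ in $L^3$, $w(v)$ in $L_z^\infty L^4_x$, and $\p_zg$ in $L^2_zL^4_x$.

The next result is known; see~\cite{CT07,Pet06,PTZ09}, and~\cite{Chu14} for the uniform $H^2$ estimates.

\begin{proposition}\label{P:1.1}
For $k\ge1$, $T>0$, $u_0\in H^k$, and $\eta\in L^\infty(J_T,\HH)$, Eq.~\eqref{1.1} has a unique solution in $C(J_T,H^k)\cap L^2(J_T,H^{k+1})$ with $u(0)=u_0$. Its norm in that space is bounded on bounded sets of data.
\end{proposition}

We write $u(t)=S_t(u_0,\eta)$. Restarting the solution at times when it lies in $H^{k+1}$ shows that $u\in C((0,T],H^k)$ for every $k$, whenever $u_0\in V$. The linearization along $u$ is
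\begin{equation}\label{1.4}
\dot y=DF(u(t))y+g,
\end{equation}
and $R(t,s)$ denotes its propagator for $g=0$. We record two standard facts.

\begin{lemma}\label{L:1.2}
\textup{(a)} The map $S:V\times L^\infty(J_T,\HH)\to C(J_T,V)$ is $C^1$. Its derivative is obtained by solving \eqref{1.4} and is bounded on bounded sets.

\textup{(b)} The operators $R(t,s)$, $0\le s\le t\le T$, are uniformly bounded on $V$. For $s>0$, they are strongly continuous on each $H^k$ and, if $t>s$, bounded from $H$ to $H^k$. In particular, $R(T,0)$ is compact on $V$.
\end{lemma}

\begin{proof}
Let $\XX=L^2(J_T,H^2)\cap H^1(J_T,H)\subset C(J_T,V)$. By \eqref{1.3}, the map $u\mapsto(u(0),\dot u-F(u))$ is a continuous polynomial from $\XX$ to $V\times L^2(J_T,H)$, and
$$
|\lag (DF(u)+L)y,Ly\rag|\le\tfrac14\|Ly\|^2+C(1+\|u\|_1^2\|u\|_2^2)\|y\|_1^2 .
$$
By Galerkin approximation and Gronwall's inequality, \eqref{1.4} is well posed in $\XX$, with a bound depending only on $T$ and $\|u\|_\XX$. This gives the first claim in (b), and the inverse function theorem gives (a). For $t>0$, the operator $DF(u(t))+L$ is bounded from $H^{k+1}$ to $H^k$ for each $k\ge0$ and depends continuously on $t$. The rest of (b) is therefore linear parabolic regularity.
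\end{proof}

The map $F$ is affine in the temperature: for $\xi\in\VV_2$,
\begin{equation}\label{1.5}
F(u+\hat\xi)=F(u)+X_\xi(u),\qquad X_\xi(u)=-\bigl(G\xi,\ L_2\xi+B(v,\xi)\bigr).
\end{equation}
The flow of the vector field $X_\xi$ is $s\mapsto\Phi_{s\xi}$, where
\begin{equation}\label{1.6}
\Phi_\xi(v,\te)=\bigl(v-G\xi,\ \te-L_2\xi-B(v,\xi)+\tfrac12B(G\xi,\xi)\bigr).
\end{equation}
The proof of the following proposition is given in Section~\ref{S:6}.

\begin{proposition}\label{P:1.3}
Let $u_0=(v_0,\te_0)\in\VV$.

\textup{(a)} For any $\tau>0$ and $\eta\in L^\infty(J_\tau,\HH)$, there is $C$ such that, for every $u\in V$, the difference $y(t)=S_t(u,\eta)-S_t(u_0,\eta)$ satisfies
$$
\|y(\tau)\|^2+\int_0^\tau\|y\|_1^2\dd t\le C\|u-u_0\|^2.
$$

\textup{(b)} Let $\phi\in\HH$, $\xi\in\VV_2$, $\zeta\in\VV_1$, and let $\pi_1(v,\te)=v$. As $\de\to0^+$, we have, in $L^2$,
\begin{align}
S_\de(u_0,\de^{-1}\phi)&\to u_0+\hat\phi,\label{1.7}\\
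S_\de(u_0+\de^{-1}\hat\xi,0)-\de^{-1}\hat\xi&\to\Phi_\xi(u_0),\label{1.8}\\
\pi_1S_\de\bigl(u_0+\de^{-1/2}(\zeta,0),0\bigr)-\de^{-1/2}\zeta&\to v_0-\tfrac12b(\zeta,\zeta).\label{1.9}
\end{align}
\end{proposition}

\section{Controllability of the nonlinear system}\label{S:2}

\subsection{Saturation and statement of the result}

For $\xi,\zeta\in\VV_2$, put
$$
[\xi,\zeta]=B(G\xi,\zeta)-B(G\zeta,\xi)\in\VV_2 .
$$
A \emph{mode} is a function $\xi=a(x)\sin pz$ with $p\ge1$ and $-\Delta a=\lambda a$. Setting $\sigma_\xi=\lambda/p^2$, we have
\begin{equation}\label{2.1}
G\xi=p^{-1}\nabla a\cos pz,\qquad w(G\xi)=\sigma_\xi\,\xi,\qquad \p_zG\xi=-\nabla\xi.
\end{equation}
For two modes $\xi$ and $\phi$, the fields $G\xi$ and $G\phi$ are horizontal gradients, so
$$
B(G\xi,G\phi)+B(G\phi,G\xi)=\nabla(G\xi\cdot G\phi)-\sigma_\xi\,\xi\nabla\phi-\sigma_\phi\,\phi\nabla\xi .
$$
Moreover, $\Pi\nabla P=-G\p_zP\in G\VV_2$ for any smooth $P$ that is even in $z$. Applying this to $P=G\xi\cdot G\phi-\sigma_\phi\xi\phi$ gives
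\begin{equation}\label{2.2}
b(G\xi,G\phi)\equiv(\sigma_\phi-\sigma_\xi)\,\Pi(\xi\nabla\phi)\quad\text{modulo }G\VV_2 .
\end{equation}
In particular, $b(G\xi,G\xi)\in G\VV_2$ for every mode $\xi$.

A subset of $\VV$ or $\VV_2$ is called \emph{closed} if it is relatively closed for the $L^2$ norm. The next definition serves for both the nonlinear and the linearized system.

\begin{definition}\label{D:2.1}
The space $\HH$ is \emph{saturating} if
\begin{itemize}
\item[(a)] the only closed subspace $N\subset\VV_2$ with $\HH\subset N$ and $[N,\HH]\subset N$ is $\VV_2$;
\item[(b)] $G\VV_2$ and the vectors $b(G\xi,G\phi)$, where $\xi,\phi$ are modes and $\phi\in\HH$, span a dense subspace of $H_1$.
\end{itemize}
\end{definition}

\begin{theorem}\label{T:2.2}
If $\HH$ is saturating, then $\{S_T(u_0,\eta):\eta\in L^\infty(J_T,\HH)\}$ is dense in $V$ for any $u_0\in V$ and $T>0$.
\end{theorem}

Together with Theorem~\ref{T:5.1}, this gives Theorem~A.

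\subsection{Proof of Theorem~\ref{T:2.2}}

For $u\in\VV$ and $t>0$, let $\aA_t(u)$ be the closure in $\VV$ of the set of states $S_\tau(u,\eta)$ with $\tau\le t$ and $\eta\in L^\infty(J_\tau,\HH)$. Let $\aA(u)=\bigcap_{t>0}\aA_t(u)$. Concatenating controls and using Proposition~\ref{P:1.3}(a) at the point $u'$, we see that
\begin{equation}\label{2.3}
u'\in\aA_s(u)\quad\Longrightarrow\quad\aA_t(u')\subset\aA_{s+t}(u).
\end{equation}
Call $a\in\VV$ \emph{free} if $u+\lambda a\in\aA(u)$ for all $u\in\VV$ and $\lambda\in\R$. By \eqref{2.3}, the free vectors form a closed subspace of $\VV$, and
\begin{equation}\label{2.4}
S_\de(u+a,0)+a'\in\aA_t(u)\quad\text{for free $a,a'$ and $t>\de$.}
\end{equation}
We first show that every vector is free.

\subsubsection{The temperature}

Let $N$ be the closed subspace of all $\xi\in\VV_2$ for which $\hat\xi$ is free. It contains $\HH$ by \eqref{1.7}. By \eqref{2.4} and \eqref{1.8},
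\begin{equation}\label{2.5}
\Phi_\xi(u)\in\aA(u)\quad\text{for $\xi\in N$, $u\in\VV$.}
\end{equation}
Formula \eqref{1.6} gives $\Phi_\zeta(\Phi_\xi(u))=\Phi_{\xi+\zeta}(u)+(0,\frac12[\xi,\zeta])$, and therefore
$$
\Phi_\zeta\circ\Phi_\xi\circ\Phi_{-\xi-\zeta}(u)=u+(0,\tfrac12[\xi,\zeta]).
$$
Since the bracket is bilinear, \eqref{2.3} and \eqref{2.5} imply $[N,N]\subset N$. Condition (a) yields $N=\VV_2$.

\subsubsection{The velocity}

The temperature can now be reset to any smooth value. Hence \eqref{2.5} and \eqref{1.6} show that $(G\xi,0)$ is free for every $\xi\in\VV_2$.

Let $(\zeta,0)$ be free. Apply \eqref{2.4} with $a=\de^{-1/2}(\zeta,0)$, choosing $a'$ so as to subtract $a$ and restore the initial temperature. By \eqref{1.9},
$$
u-(\tfrac12b(\zeta,\zeta),0)\in\aA(u).
$$
Take $\zeta=G\xi-\lambda G\phi$, where $\xi,\phi$ are modes and $\lambda\in\R$. By \eqref{2.2}, we have $-\frac12b(\zeta,\zeta)\equiv\lambda\, b(G\xi,G\phi)$ modulo $G\VV_2$. Thus $(b(G\xi,G\phi),0)$ is free. Condition (b) now shows that every vector is free, that is, $\aA(u)=\VV$ for all $u\in\VV$.

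\subsubsection{End of the proof}

Fix $\e>0$ and a target $u_1$, which we may take in $\VV$. Choose $t_0\in(0,T/2)$ such that $\|S_t(u_1,0)-u_1\|_1<\e/2$ for $t\le2t_0$. By Proposition~\ref{P:1.3}(a), for each $u\in V$ there is $s\le t_0$ with
$$
\|S_s(u,0)-S_s(u_1,0)\|_1\le C\|u-u_1\|.
$$
The flow is Lipschitz on bounded subsets of $V$ by Lemma~\ref{L:1.2}(a). Hence there is $\kappa>0$ such that
\begin{equation}\label{2.6}
\|S_t(u,0)-u_1\|_1<\e\quad\text{if $\|u-u_1\|<\kappa$ and $t_0\le t\le2t_0$.}
\end{equation}
Start from $u_0$ and use the zero control until time $T-2t_0$. The resulting state is smooth, so it can be steered, in a time $\tau\le t_0$, to within $\kappa$ of $u_1$ in $L^2$. Use the zero control for the remaining time $2t_0-\tau$ and apply \eqref{2.6}.\qed

\section{Controllability of the linearized system}\label{S:3}

\subsection{Observability and statement of the result}

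\begin{definition}
A path $\eta=\sum_i\eta^i\phi_i\in L^\infty(J_T,\HH)$ is \emph{observable} if the relation
\begin{equation}\label{3.1}
a_0(t)+\sum_{i=1}^da_i(t)\eta^i(t)=0\quad\text{for a.e. }t\in(0,T),
\end{equation}
with $a_0,\dots,a_d$ locally Lipschitz on $(0,T)$, forces all $a_i$ to vanish.
\end{definition}

This is a variant of the notion introduced in~\cite{KNS20}, where $a_0$ is only continuous.

\begin{lemma}\label{L:3.2}
Almost every path of the Haar noise is observable.
\end{lemma}

\begin{proof}
For rational $t\in(0,T)$, put $Z_j(t)=(\omega^1_{jl},\dots,\omega^d_{jl})$ with $l=\lfloor2^jt\rfloor$. These vectors are i.i.d.\ in $j$. Almost surely, for all such $t$, every point of $(\supp\rho)^d$ is therefore a limit point of the sequence $Z_j(t)$. Fix a bounded path with this property, assume \eqref{3.1}, and let $a=(a_1,\dots,a_d)$. Integrate \eqref{3.1} against $2^j\h_{jl}$ and freeze the coefficients at $t$. By orthogonality of the Haar functions,
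$$
j^{-q}\,a(t)\cdot Z_j(t)=O(2^{-j}).
$$
So $a(t)$ is orthogonal to $(\supp\rho)^d$, which has interior points. Thus $a$ vanishes at rational points, hence everywhere, and then so does $a_0$.
\end{proof}

\begin{theorem}\label{T:3.3}
Let $\HH$ be saturating, $\eta$ observable, $u_0\in V$, and $k\ge0$. Then the vectors $R(T,t)\hat\phi$, with $0<t<T$ and $\phi\in\HH$, span a dense subspace of $H^k$.
\end{theorem}

The solution of \eqref{1.4} with $y(0)=0$ and $g=\hat\zeta$, $\zeta\in L^\infty(J_T,\HH)$, satisfies $y(T)=\int_0^TR(T,t)\hat\zeta(t)\dd t$. A functional that vanishes on all these states vanishes on each $R(T,t)\hat\phi$. Hence Theorem~B follows from Lemma~\ref{L:3.2} and Theorems~\ref{T:3.3} and~\ref{T:5.1}.

\subsection{Proof of Theorem~\ref{T:3.3}}

Let $\Lambda$ be a continuous linear functional on $H^k$ that vanishes on the vectors in question. For $0<t<T$, put $\Lambda_t=\Lambda R(T,t)$; this functional is continuous on $H$ by Lemma~\ref{L:1.2}(b).

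Consider polynomial maps $Y:\VV\to\VV$ whose multilinear coefficients are continuous in the $C^\infty$ topology, and set
$$
Y'=DY\,F-DF\,Y,\qquad \p_\phi Y=DY\,\hat\phi .
$$
Call $Y$ \emph{null} if $\Lambda_tY(u(t))=0$ for all $t\in(0,T)$. The curve $y(t)=Y(u(t))$ is locally Lipschitz on $(0,T)$ in every Sobolev norm. By Duhamel's formula, $\Lambda_ty(t)$ is locally Lipschitz as well, with derivative
$$
\Lambda_t\bigl(\dot y-DF(u)y\bigr)=\Lambda_tY'(u)+\sum_{i=1}^d\eta^i(t)\,\Lambda_t\p_{\phi_i}Y(u).
$$
Applied to $Y'$ and $\p_{\phi_i}Y$, the same observation shows that the coefficients on the right are locally Lipschitz. Observability therefore gives the rule: \emph{if $Y$ is null, then so are $Y'$ and $\p_\phi Y$ for $\phi\in\HH$}. When $Y=(Y_1,Y_2)$ depends only on $v$, \eqref{1.5} yields
\begin{equation}\label{3.2}
\p_\phi(Y')=-DY(v)\,G\phi+\bigl(0,B(Y_1,\phi)\bigr).
\end{equation}

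\emph{Step 1: the temperature.} Let $N$ be the space of $\xi\in\VV_2$ for which the constant map $\hat\xi$ is null. It is closed and contains $\HH$. If $\xi\in N$, then
$$
Y=(\hat\xi)'=\bigl(G\xi,\ L_2\xi+B(v,\xi)\bigr)
$$
is null, and \eqref{3.2} gives $\p_\phi(Y')=(0,[\xi,\phi])$. Thus $[N,\HH]\subset N$, and $N=\VV_2$ by condition (a).

\emph{Step 2: the velocity.} By Step 1, the second component of any null map may be dropped. Hence $(G\xi,0)$ is null for all $\xi\in\VV_2$. Dropping the second component of $(G\xi,0)'$, we obtain the null map
$$
Y=\bigl(L_1G\xi+b(v,G\xi)+f\Pi(G\xi)^\bot,\ 0\bigr).
$$
By \eqref{3.2}, the first component of $\p_\phi(Y')$ is $-b(G\xi,G\phi)$. Condition (b) now gives $\Lambda_t=0$ for $0<t<T$. Letting $t\to T$, we get $\Lambda=0$.\qed

\section{Ergodicity}\label{S:4}

\subsection{An abstract criterion}

In this subsection, $V$ is any separable Hilbert space and $\KK\subset V$ is compact and convex. Let $\rho$ be a Lipschitz probability density on $\R$ supported in $I=[-M,M]$. Endow the compact space $\Omega=I^\N$ with the product $\ell$ of the measures $\rho(r)\dd r$. Let $S:V\times\Omega\to V$ be a continuous map with $S(\KK\times\Omega)\subset\KK$. Consider the chain $u_n=S(u_{n-1},\omega^{(n)})$, where the $\omega^{(n)}$ are independent with law $\ell$, and its Markov operator $\PP\psi(u)=\int\psi(S(u,\omega))\dd\ell$.

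\begin{theorem}\label{T:4.1}
Suppose that the following hold.
\begin{itemize}
\item[\textup{(H$_1$)}] The derivatives $D_uS$ and $\p_jS=\p S/\p\omega_j$ exist and are norm continuous on $V\times\Omega$, and each operator $D_uS(u,\omega)$ is compact.
\item[\textup{(H$_2$)}] For each $u\in\KK$ and $\ell$-a.e.\ $\omega$, the vectors $\p_jS(u,\omega)$, $j\ge1$, span a dense subspace of $V$.
\item[\textup{(H$_3$)}] For each $\e>0$, there are $n\ge1$ and an event of positive probability on which $\|u_n\|_V\le\e$ for all $u_0\in\KK$.
\end{itemize}
Then there are $C,c>0$ such that $\osc_\KK\PP^n\psi\le Ce^{-cn}\Lip\psi$ for all $n\ge0$ and all Lipschitz functions $\psi:V\to\R$.
\end{theorem}

\begin{proof}
Composing with finite-dimensional projections and mollifying, we may assume that $\psi\in C^1(V)$. The operator $\PP$ preserves $C^1(V)$, since $\Omega$ is compact. Put $|\psi|_0=\osc_\KK\psi$ and $|\psi|_1=\max_\KK\|D\psi\|$, and note that $|\PP\psi|_0\le|\psi|_0$.

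\emph{Step 1: a gradient estimate.} We claim that, for some $K>0$,
\begin{equation}\label{4.1}
|\PP\psi|_1\le K|\psi|_0+\tfrac12|\psi|_1 .
\end{equation}
Fix $u\in\KK$. The functions $\chi(\omega)\p_jS(u,\omega)$, where $j\ge1$ and $\chi$ is a polynomial in finitely many coordinates, span a dense subspace of $L^2(\Omega,\ell;V)$. Indeed, if $Z$ is orthogonal to all of them, then $\lag Z,\p_jS\rag_V=0$ a.e.\ for every $j$, and $Z=0$ by (H$_2$). So, for any $a$ in the closed unit ball $\mathcal B$ of $V$, there is a finite family of polynomials $(\chi_j)$ with
\begin{equation}\label{4.2}
\int_\Omega\Bigl\|D_uS(u,\omega)a-\sum_j\chi_j(\omega)\p_jS(u,\omega)\Bigr\|_V\dd\ell<\tfrac12 .
\end{equation}
Give $\mathcal B$ the weak topology, so that $\KK\times\mathcal B$ is compact and metrizable. For a fixed family $(\chi_j)$, the left side of \eqref{4.2} is continuous in $(u,a)$, by (H$_1$) and dominated convergence. Hence finitely many families suffice for all $(u,a)$. Now write
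$$
D\PP\psi(u)a=\int D\psi(S)\Bigl(D_uS\,a-\sum_j\chi_j\p_jS\Bigr)\dd\ell+\sum_j\int\chi_j\,\p_j(\psi\circ S)\dd\ell .
$$
The first term has modulus at most $\frac12|\psi|_1$. In the second, subtract a constant so that $|\psi|\le|\psi|_0$ on $\KK$, and integrate by parts in $\omega_j$. There is no boundary term because $\rho(\pm M)=0$. The result is bounded by
$$
2M\,|\psi|_0\sum_j\bigl\|\p_j\bigl(\chi_j(\omega)\rho(\omega_j)\bigr)\bigr\|_\infty .
$$
Taking the maximum over the finitely many families proves \eqref{4.1}.

\emph{Step 2: contraction.} Apply (H$_3$) with $\e=1/(32K)$, and let $\kappa>0$ be the probability of the event. Drive two initial points of $\KK$ by the same noise. Since $\KK$ is convex, we obtain the first of the inequalities
$$
|\PP^n\psi|_0\le(1-\kappa)|\psi|_0+\frac{\kappa}{16K}|\psi|_1,\qquad |\PP^n\psi|_1\le2K|\psi|_0+\tfrac12|\psi|_1;
$$
the second follows by iterating \eqref{4.1}. Thus $\PP^n$ contracts the seminorm $|\psi|_0+\frac{\kappa}{4K}|\psi|_1$ by the factor $1-\kappa/4$. This seminorm is at most $C\Lip\psi$, and $|\PP^m\psi|_0$ is non-increasing in $m$. The theorem follows.
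\end{proof}

\subsection{Application: proof of Theorem C}

Let $\supp\rho\subset I=[-M,M]$. The series \eqref{0.5} converges uniformly, and is uniformly bounded, for all choices of coefficients in $I$.

\emph{Step 1: an absorbing set.} Since $h=0$, the energy identities, \eqref{1.2}, and the Poincar\'e inequality give, for a large constant $A$,
\begin{equation}\label{4.3}
\frac{\mathrm d}{\mathrm dt}\bigl(\|v\|^2+A\|\te\|^2\bigr)+c\|u\|_1^2\le C\|\eta\|^2 .
\end{equation}
For $t$ larger than a time depending only on a bound for $\|u_0\|$, there is therefore $s_1\in[t-2,t-1]$ with $\|u(s_1)\|_1\le C$. Proposition~\ref{P:1.1} with $k=1$ provides $s_2\in[s_1,s_1+1]$ with $\|u(s_2)\|_2\le C$. With $k=2$, it gives $\|u(t)\|_2\le C$. Thus a closed ball $\KK$ of $H^2$ absorbs the bounded subsets of $V$, uniformly in the coefficients. It is convex and compact in $V$. Fix an integer $T\ge1$ such that $S_T(\cdot,\eta)$ maps $\KK$ into itself for all these $\eta$.

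\emph{Step 2: the hypotheses of Theorem~\ref{T:4.1}.} List the coefficients of $\eta$ on $[0,T)$ as a point $\omega\in\Omega$, and set $S(u,\omega)=S_T(u,\eta)$, so that $\PP=\PP_T$. The map $\omega\mapsto\eta$ is continuous from $\Omega$ to $L^\infty(J_T,\HH)$ and affine in each coordinate. Hence (H$_1$) follows from Lemma~\ref{L:1.2}.

Let $\eta$ be observable, and let $\Lambda\in V^*$ vanish on all $\p_jS(u,\omega)$. Then each bounded continuous function $t\mapsto\Lambda R(T,t)\hat\phi_i$ on $(0,T)$ is orthogonal to all the functions $\h_{jl}$ and $\h_0(\cdot-l)$ supported in $J_T$. Orthogonality to the $\h_{jl}$ makes it constant between consecutive half-integers, hence constant, and orthogonality to $\h_0$ makes it zero. By Theorems~\ref{T:3.3} and~\ref{T:5.1}, $\Lambda=0$. Lemma~\ref{L:3.2} thus gives (H$_2$).

For $u_0\in\KK$, interpolation and \eqref{4.3} give
$$
\|u(nT)\|_1^2\le C\|u(nT)\|\le C\bigl(e^{-cn}+\|\eta\|_{L^\infty(J_{nT},\HH)}\bigr).
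$$
Since $0\in\supp\rho$ and the series \eqref{0.5} converges uniformly, the last norm is smaller than any given positive number with positive probability. This proves (H$_3$).

\emph{Step 3: conclusion.} The chain is Feller and $\KK$ is compact and absorbing, so the Bogolyubov--Krylov argument provides a stationary measure $\mu$. Every stationary measure is carried by $\KK$, because $\KK$ absorbs bounded sets. If $\lambda$ is carried by the ball of radius $r$ in $V$, then $\PP_n^*\lambda$ is carried by $\KK$ for $n\ge n_0(r)$. With $m=\lfloor(n-n_0)/T\rfloor$, we obtain
$$
\Bigl|\int\psi\dd\PP_n^*\lambda-\int\psi\dd\mu\Bigr|\le\osc_\KK\PP_T^m\psi\le Ce^{-cm}\Lip\psi .
$$
This is the required bound. Taking $\lambda$ stationary proves uniqueness.\qed

\begin{remark}
For large $n$, exponential convergence also holds in the dual-Lipschitz metric of any $H^k$; the proof in~\cite{BGN23} uses $k=2$. Indeed, continuing Step~1 gives an absorbing ball in $H^{2k-1}$, on which $\|u-u'\|_k\le C\|u-u'\|_1^{1/2}$. On that ball, a function that is $1$-Lipschitz for $H^k$ is within $C\e$ of a function that is $\e^{-1}$-Lipschitz for $V$. Take $\e=e^{-cn/2}$.
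\end{remark}

\section{Saturating subspaces}\label{S:5}

\begin{theorem}\label{T:5.1}
If $\HH$ contains the functions \eqref{0.4}, then it is saturating.
\end{theorem}

We complexify the spaces, extend the operations multilinearly, and write $e_{m,p}=e^{im\cdot x}\sin pz$ for $m\in\Z^2$ and $p\ge0$. Then $\HH$ contains $e_{0,1}$, $e_{0,2}$, and $e_{n,1}$ for the four vectors $n\in\Z^2$ with $|n|=1$.

\subsection{The temperature}

Let $N$ be as in Definition~\ref{D:2.1}(a). For $p\ge1$, \eqref{2.1} gives
$$
[e_{m,p},e_{n,1}]=e^{i(m+n)\cdot x}\bigl(\alpha\sin pz\cos z-\beta\cos pz\sin z\bigr),
$$
where $\alpha=m\cdot n+|m|^2/p^2$ and $\beta=p|n|^2+m\cdot n/p$. Consequently, if $e_{m,p}\in N$ and $|n|\le1$, then
\begin{equation}\label{5.1}
(\alpha-\beta)\,e_{m+n,p+1}+(\alpha+\beta)\,e_{m+n,p-1}\in N .
\end{equation}
Call $m$ \emph{good} if $e_{m,p}\in N$ for all $p$.

\emph{Step 1: unit vectors are good.} Take $|m|=1$ and $n=0$. Then $\alpha-\beta=p^{-2}\ne0$. As $e_{m,0}=0$ and $e_{m,1}\in N$, induction on $p$ in \eqref{5.1} proves the claim.

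\emph{Step 2: the origin is good.} Take $|n|=1$ and $m=-n$. Then $\alpha-\beta=p^{-2}+p^{-1}-1-p<0$ for $p\ge2$. Use induction on $p$, starting from $e_{0,1}$ and $e_{0,2}$.

\emph{Step 3: if $m$ is good, $|n|=1$, and $m\cdot n\ge0$, then $m+n$ is good.} Here $\alpha\ge0$ and $\beta>0$, so $|\alpha-\beta|\le\alpha+\beta\ne0$. Let $g\in H_2$ be orthogonal to $N$, and put $g_p=\int g\,e_{m+n,p}$. By \eqref{5.1}, $|g_{p-1}|\le|g_{p+1}|$ for all $p\ge1$. Since $g_p\to0$, all $g_p$ vanish. As $N$ is closed, it contains every $e_{m+n,p}$.

Every point of $\Z^2$ can be reached from the origin by steps of this kind. So every $m$ is good, and $N=\VV_2$.

\subsection{The velocity}

The passage to high vertical frequencies below is taken from~\cite{BGN23}. Let $g\in H_1$ be orthogonal to all the vectors in Definition~\ref{D:2.1}(b), and put $g_{m,p}=\int g\,e^{im\cdot x}\cos pz\in\mathbb C^2$. For $\xi=e_{m-n,p}$ and $\phi=e_{n,1}$, with $|n|=1$ and $p\ge1$, we have
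$$
\xi\nabla\phi=\tfrac i2\,n\,e^{im\cdot x}\bigl(\cos(p-1)z-\cos(p+1)z\bigr).
$$
Hence \eqref{2.2} gives
$$
\bigl(p^2-|m-n|^2\bigr)\,n\cdot(g_{m,p-1}-g_{m,p+1})=0 .
$$
Suppose that the first factor vanishes for both $n$ and $-n$. Then $m\cdot n=0$, so $|m|$ is an integer, and $p^2=|m|^2+1$. This forces $m=0$ and $p=1$. Therefore $g_{m,p}=g_{m,p+2}$ whenever $(m,p)\ne(0,0)$. These coefficients tend to zero as $p\to\infty$, so they vanish. Finally, $g_{0,0}=0$ because $g$ has zero mean. Since $g$ is even in $z$, we get $g=0$. This completes the proof of Theorem~\ref{T:5.1}.\qed

\section{Proof of Proposition~\ref{P:1.3}}\label{S:6}

We compare a strong solution with a smooth approximate one. The velocity error is given the weight $\de^{-1}$, so that viscosity absorbs its interaction with a temperature of size $\de^{-1}$.

\begin{lemma}\label{L:6.1}
Let $0<\de\le1\le M$ and $\eta\in L^\infty(J_\de,\HH)$. Let $\bar u=(\bar v,\bar\te):J_\de\to\VV$ be Lipschitz in every Sobolev norm, with
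$$
\|\bar v(t)\|_{C^1}\le M\de^{-1/2},\qquad\|\bar\te(t)\|_{C^1}\le M\de^{-1},
$$
and put $r=F(\bar u)+\hat\eta-\dot{\bar u}$. For any strong solution $u$ of \eqref{1.1}, the difference $y=(y_1,y_2)=u-\bar u$ and the energy $E=\de^{-1}\|y_1\|^2+\|y_2\|^2$ satisfy
$$
E(\de)+\int_0^\de\|y\|_1^2\dd t\le C_M\Bigl(E(0)+\int_0^\de\|r\|^2\dd t\Bigr),
$$
where $C_M$ does not depend on $\de$, $\eta$, $u$, or $\bar u$.
\end{lemma}

\begin{proof}
With $u=(v,\te)$ and $r=(r_1,r_2)$, we have
\begin{align*}
\dot y_1+L_1y_1+\Pi\bigl(B(v,y_1)+B(y_1,\bar v)+fy_1^\bot\bigr)+Gy_2&=r_1,\\
\dot y_2+L_2y_2+B(v,y_2)+B(y_1,\bar\te)&=r_2.
\end{align*}
Take scalar products with $\de^{-1}y_1$ and $y_2$, respectively, and add. The Coriolis term and the two terms containing $v$ vanish. By \eqref{1.2} and the Poincar\'e inequality,
\begin{align*}
\tfrac12\dot E+c\de^{-1}\|y_1\|_1^2+c\|y_2\|_1^2
&\le CM\de^{-1}\|y_1\|_1\bigl(\de^{-1/2}\|y_1\|+\|y_2\|\bigr)+\de^{-1/2}\|r\|E^{1/2}\\
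&\le\tfrac c2\de^{-1}\|y_1\|_1^2+C_M\de^{-1}E+\|r\|^2 .
\end{align*}
Gronwall's inequality on an interval of length $\de$ proves the lemma.
\end{proof}

For part (a) with $\tau\le1$, take $\de=\tau$ and $\bar u(t)=S_t(u_0,\eta)$, so that $r=0$. Larger $\tau$ are treated by iteration. For part (b), we start $u$ at $\bar u(0)$, so that $E(0)=0$. In each case below, $M$ can be chosen independently of $\de$.

For \eqref{1.7}, take $\eta=\de^{-1}\phi$ and $\bar u(t)=u_0+(t/\de)\hat\phi$. Then $r=F(\bar u)=O(1)$, and $E(\de)=O(\de)$.

For \eqref{1.8}, take $\eta=0$ and $\bar u(t)=\de^{-1}\hat\xi+\Phi_{t\xi/\de}(u_0)$. By \eqref{1.5}, $r=F(\Phi_{t\xi/\de}(u_0))=O(1)$, and again $E(\de)=O(\de)$.

For \eqref{1.9}, take $\eta=0$ and
$$
\bar u(t)=\Bigl(\de^{-1/2}\zeta+v_0-\frac t{2\de}\,b(\zeta,\zeta),\ \te_0\Bigr).
$$
The terms of order $\de^{-1}$ in $r$ cancel, so $r=O(\de^{-1/2})$ and $E(\de)=O(1)$. Hence $\|y_1(\de)\|^2=O(\de)$, which is \eqref{1.9}.\qed

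\end{document}
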